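\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{S^{d-1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Sections with constant moments of inertia]
{On convex bodies whose sections have constant moments of inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{convex bodies, floating bodies, Ulam's problem, wave equation}

\begin{abstract}
Let $d\ge 3$ and let $K$ be a convex body in $\R^d$. Suppose that the hyperplanes at a fixed distance from the origin cut $K$ in sections whose principal moments of inertia are all equal to one constant. Must $K$ be a Euclidean ball? This is one of the questions of Croft, Falconer and Guy related to Ulam's floating body problem. We answer it affirmatively, with no assumptions of smoothness or symmetry. It follows that a convex body floating in every position with its center of mass at a constant depth is a ball, and that a convex body other than a ball can float in every position for at most finitely many densities.
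\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge 2$, let $K\subset\R^d$ be a convex body, and let $h\in C^1(\Sp)$ be such that each hyperplane
$$
H(u)=\{x\in\R^d:\,x\cdot u=h(u)\},\qquad u\in\Sp,
$$
meets $\inte K$. We denote by $c(u)$ the centroid of the section $K\cap H(u)$, and by $C(u)=\{x\in K:\,x\cdot u\ge h(u)\}$ the cap cut off by $H(u)$. Consider four conditions on this family.
\begin{enumerate}
\item[(V)] The volume of $C(u)$ does not depend on $u$.
\item[(A)] The $(d-1)$-dimensional volume of $K\cap H(u)$ does not depend on $u$.
\item[(I)] There is a constant $\iota$ such that
$$
\int_{K\cap H(u)}\big((x-c(u))\cdot e\big)^2dx=\iota\,|e|^2\qquad\forall u\in\Sp,\ \forall e\in u^\perp .
$$
\item[(H)] The function $h$ is constant.
\end{enumerate}
The following question goes back to Croft, Falconer and Guy \cite[pages 19--20]{CFG}.

\begin{problem}\label{prob}
Let $d\ge 3$. Which pairs of the conditions {\rm (V), (A), (I), (H)} force $K$ to be a Euclidean ball?
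\end{problem}

Two of the pairs are well-known problems, and for both of them there are counterexamples. The pair (V), (I) is essentially Ulam's problem on bodies floating in equilibrium in every position, see \cite{R2}, \cite{FSWZ}. Ryabogin \cite{R3} constructed such bodies, different from balls, for all $d\ge3$. The pair (A), (H) is the problem of Barker and Larman \cite{BaL}. Haddad \cite{H} has recently given a counterexample for $d=4$; see also \cite{HR}.

The closest positive results require more. Kurusa and \'Odor \cite{KO1}, \cite{KO2} characterized the ball under (H) when the constants involved are known in advance to be those of a ball. Ryabogin \cite{R1} studied the $(d+1)$-equichordal property of a pair $L\subset\inte K$, and proved that smooth bodies with this property are concentric balls if $L$ is a body of revolution; when $L$ is a ball, see \cite{BaL}. That property restricts every chord of $K$ tangent to $L$. Integrating it over the chords through a point of $\partial L$, one obtains (I) with the moments taken about this point.

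Our main result settles Problem \ref{prob} for the pair (I), (H).

\begin{theorem}\label{main}
Let $d\ge 3$ and let $K$ be a convex body in $\R^d$. If {\rm (I)} and {\rm (H)} hold, then $K$ is a Euclidean ball centered at the origin.
\end{theorem}

The theorem is false for $d=2$ and $h=0$, where (I) only says that the origin is an equichordal point. For Ulam's problem we obtain the following.

\begin{theorem}\label{ulam}
Let $d\ge 2$. A convex body $K\subset\R^d$ is a Euclidean ball in each of the following cases.
\begin{enumerate}[{\rm (a)}]
\item $K$ floats in equilibrium in every position for some density, and a certain point fixed with respect to $K$ stays at a constant distance from the water surface.
\item $K$ floats in equilibrium in every position for infinitely many densities.
\item $d\ge 3$, $K$ floats in equilibrium in every position for some density, and all central moments of order three of its sections by the water surface vanish.
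\end{enumerate}
\end{theorem}

When the distance in (a) is zero, the statement reduces to the theorem of Schneider \cite{Sch} and Falconer \cite{Fa}. For densities tending to zero, (b) appears in \cite[Corollary 2]{R2}; the new case is that of an arbitrary accumulation point. A related result on sections at infinitely many distances from the origin is proved in \cite{FRSY}.

The next theorem concerns a pair of bodies, as in \cite{R1}.

\begin{theorem}\label{pair}
Let $d\ge 3$, let $L\subset\inte K$ be a strictly convex body, and let $h$ be its support function. Then {\rm (I)} implies {\rm (V)}. If, in addition to {\rm (I)}, all central moments of order three of the sections $K\cap H(u)$ vanish, then $K$ and $L$ are concentric Euclidean balls.
\end{theorem}

All three results rest on an estimate valid for arbitrary convex bodies. For $h=1$ we put
\begin{equation}\label{VF}
V(u)=\vol_d\{x\in K:\,x\cdot u\ge1\},\qquad F(u)=\int_K(x\cdot u-1)_+\,dx .
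\end{equation}

\begin{theorem}\label{est}
Let $d\ge2$, $1<r<R$, and let $K$ be a convex body with radial function $\rho$ such that $B^d(r)\subset K\subset B^d(R)$. Then
$$
\|\nabla\rho\|^2\asymp\sum_{k\ge1}k^{d+2}\|V_k\|^2+\sum_{k\ge2}k^{d+4}\|F_k\|^2 ,
$$
where $V_k$, $F_k$ are the spherical harmonic components of degree $k$ of $V$, $F$, and the implied constants depend only on $d$, $r$, $R$.
\end{theorem}

To prove it, we observe that the kernel in the definition of $F$ leads to a wave equation outside the unit ball, and that convexity makes $\partial K$ a spacelike hypersurface for this equation. We then solve a Cauchy problem on $\partial K$ whose data come from an infinitesimal rotation of $K$. The link between spherical means and wave equations is classical, \cite{J}. The use of Cauchy data on the boundary and of rotations is familiar from the Pompeiu problem, see \cite{BY}. A different wave argument was recently used by Lai \cite{La} to characterize the sphere.

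We do not solve Problem \ref{prob} for the other pairs. In particular, our method does not decide the pair (A), (I).

\smallskip
{\bf Notation and basic definitions.}
By a convex body we mean a compact convex set with interior points; it is strictly convex if its boundary contains no segment. We write $B^d(r)$ for the ball of radius $r$ about the origin and $a_+=\max\{a,0\}$. The symbols $\nabla$, $\Delta$ and $\|\cdot\|$ stand for the gradient, the Laplacian and the $L^2$-norm on $\Sp$. For a function $f$ on $\Sp$, $df(e)$ is its derivative at $u$ in the direction $e\in u^\perp$. Sums over $Y$ run over a real orthonormal basis of spherical harmonics, and $k$ denotes the degree of $Y$, so that $\Delta Y=-k(k+d-2)Y$.

For $0<\delta<\vol_d(K)$ let $h_\delta$ be the function $h$ for which all caps have volume $\delta$. The body $K$ floats in equilibrium in every position for the density $\delta/\vol_d(K)$ if, for $h=h_\delta$ and every $u$, the segment joining the centroids of $K$ and $C(u)$ is parallel to $u$. Here $C(u)$ is the submerged part and $H(u)$ is the water surface.

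\section{Auxiliary statements, the moments of sections}

\subsection{Variation of the caps}
We put
$$
A(u)=\vol_{d-1}(K\cap H(u)),\qquad V(u)=\vol_d C(u),\qquad M(u)=\int_{C(u)}x\,dx,
$$
and $p(u)=h(u)u+\nabla h(u)\in H(u)$. If $h$ is the support function of a strictly convex body $L$, or of a one-point set $L$, then $h\in C^1(\Sp)$ and $L\cap H(u)=\{p(u)\}$.

The first two lemmas are forms of the theorems of Dupin, cf. \cite{R2}, \cite{FSWZ}.

\begin{lemma}\label{var}
The functions $h_\delta$ are of class $C^1$. For every $h$ as in the Introduction and every polynomial $g$, the function $W_g(u)=\int_{C(u)}g\,dx$ is of class $C^1$, and
\begin{equation}\label{dW}
dW_g(e)=\int_{K\cap H(u)}g(x)\,\big((x-p(u))\cdot e\big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Consider $\Phi(\xi,t)=\int_{K\cap\{x\cdot\xi\ge t\}}g\,dx$ on the open set of those $(\xi,t)$, $\xi\ne0$, for which the hyperplane $P=\{x\cdot\xi=t\}$ meets $\inte K$. Smoothing the Heaviside function, we find the distributional derivatives
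$$
\partial_{\xi_j}\Phi=\frac1{|\xi|}\int_{K\cap P}g\,x_j\,dx,\qquad
\partial_t\Phi=-\frac1{|\xi|}\int_{K\cap P}g\,dx .
$$
They are continuous, because $K\cap P$ depends continuously on $(\xi,t)$. Hence $\Phi$ is of class $C^1$. The first assertion follows from the implicit function theorem with $g=1$. Formula (\ref{dW}) follows from the chain rule, since $dh(e)=p(u)\cdot e$.
\end{proof}

We apply (\ref{dW}) with $g=1$ and $g=x_j$. Since $c(u)-p(u)\in u^\perp$, this gives
\begin{equation}\label{dVdM}
\nabla V=A\,(c-p),\qquad dM(e)=I(u)e+c(u)\,dV(e),
\end{equation}
where
$$
I(u)e=\int_{K\cap H(u)}(x-c(u))\,\big((x-c(u))\cdot e\big)\,dx\in u^\perp .
$$
The operator $I(u)$ is symmetric, so (I) means that $I(u)e=\iota e$. Thus, under (I),
\begin{equation}\label{dN}
dN=c\,dV,\qquad\text{where}\quad N(u)=M(u)-\iota u .
\end{equation}

\begin{lemma}\label{float}
Let the centroid of $K$ be at the origin, and let $h=h_\delta$. Then $K$ floats in equilibrium in every position for the density $\delta/\vol_d(K)$ if and only if the function $b_\delta(u)=M(u)\cdot u$ is constant. In this case {\rm (I)} holds.
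\end{lemma}

\begin{proof}
Since $V$ is constant, $dM(e)=I(u)e$ is orthogonal to $u$. Therefore $db_\delta(e)=M(u)\cdot e$, and $b_\delta$ is constant if and only if $M(u)$ is parallel to $u$ for all $u$. In this case $M(u)=b_\delta u$ and $I(u)e=b_\delta e$.
\end{proof}

\subsection{Consequences of condition (I)}

\begin{lemma}\label{IV}
Let $d\ge3$ and let $h$ be the support function of $L$, where $L$ is a strictly convex body or a point. Then {\rm (I)} implies {\rm (V)}.
\end{lemma}

\begin{proof}
For $z\notin L$ put
$$
D(z)=\{u\in\Sp:\,z\cdot u>h(u)\},\qquad \Sigma(z)=\{u\in\Sp:\,z\cdot u=h(u)\}.
$$
The function $\xi\mapsto h(\xi)-z\cdot\xi$ is sublinear on $\R^d$ and takes a negative value. Hence $D(z)$ is a non-empty open spherically convex set with boundary $\Sigma(z)$. It lies in the open hemisphere $\{(z-y)\cdot u>0\}$ for any $y\in L$. Each meridian issuing from a point of $D(z)$ crosses $\Sigma(z)$ exactly once, so $\Sigma(z)$ is homeomorphic to $S^{d-2}$. Since $d\ge3$, it is connected.

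Suppose that $V$ is not constant. By (\ref{dVdM}) and since $L\cap H(u)=\{p(u)\}$, the non-empty open set $G=\{u:\,\nabla V(u)\ne0\}$ coincides with $\{u:\,c(u)\notin L\}$. For $u\in G$ we write $D_u=D(c(u))$ and $\Sigma_u=\Sigma(c(u))$. Note that $u\in\Sigma_u$.

\smallskip
{\it Step 1: if $u_0\in G$, then $c$ and $V$ are constant on $\Sigma_{u_0}$.}

The set $E=\{u:\,c(u)=c(u_0)\}$ is closed and is contained in $\Sigma_{u_0}\cap G$. Near a point $u_1\in E$ we can use $V$ as one of the coordinates of a $C^1$ chart. By (\ref{dN}), $N$ does not depend on the remaining coordinates, and so neither does $c=\partial N/\partial V$. Therefore a neighborhood of $u_1$ in the hypersurface $\{V=V(u_1)\}$ lies in $E$. By invariance of domain it is also a neighborhood of $u_1$ in $\Sigma_{u_0}$. Thus $E$ is open in $\Sigma_{u_0}$ and $V$ is locally constant on $E$. The claim follows by connectedness.

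\smallskip
{\it Step 2: if $u_0\in G$, there is $u_1\in G$ with $V(u_1)<V(u_0)$ and $\overline{D_{u_0}}\subset D_{u_1}$.}

Fix $v\in D_{u_0}$. The gradient at $u_0$ of the function $u\mapsto c(u_0)\cdot u-h(u)$ is $c(u_0)-p(u_0)$, a positive multiple of $\nabla V(u_0)$. Moving slightly from $u_0$ in the opposite direction, we find $u_1\in G$ such that
$$
V(u_1)<V(u_0),\qquad u_1\notin\overline{D_{u_0}},\qquad v\in D_{u_1}.
$$
By Step 1, $\Sigma_{u_1}$ and $\Sigma_{u_0}$ are disjoint. Since $\Sigma_{u_1}$ is connected and contains $u_1$, it misses $\overline{D_{u_0}}$. The latter set is connected and contains $v$, so it lies in $D_{u_1}$.

In particular, $D_{u_0}$ is never a hemisphere, because its closure is contained in an open hemisphere.

\smallskip
{\it Step 3.} Fix $u_0\in G$. The set
$$
T=\{u\in\Sp:\,c(u)\cdot v\ge h(v)\ \ \forall v\in D_{u_0}\}
$$
is compact and contains $u_0$. Let $u_*$ be a minimum point of $V$ on $T$. If $u_*\in G$, then $D_{u_0}\subset\overline{D_{u_*}}$, and Step 2 applied to $u_*$ yields a point of $T$ with a smaller value of $V$. Hence $y=c(u_*)\in L$, and consequently $y\cdot v=h(v)$ for all $v\in\overline{D_{u_0}}$. Then the linear function $(c(u_0)-y)\cdot v$ is positive on $D_{u_0}$ and vanishes on its boundary. So $D_{u_0}$ is a hemisphere, contrary to Step 2.
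\end{proof}

\begin{lemma}\label{third}
Let $d\ge3$, let {\rm (V)} and {\rm (I)} hold, and let all central moments of order three of the sections $K\cap H(u)$ vanish. Then $h(u)=t+a\cdot u$ for some $t\in\R$, $a\in\R^d$.
\end{lemma}

\begin{proof}
By (\ref{dVdM}) we have $c=p$. Write $v\odot w=v\otimes w+w\otimes v$ and put $Q(u)=\int_{C(u)}x\otimes x\,dx$. Substituting $x=p+(x-p)$ into (\ref{dW}), we get
$$
dQ(e)=\iota\,p\odot e,\qquad \iota>0 .
$$
In local coordinates on the sphere, the equality of the mixed derivatives of $Q$ reads
$$
\partial_ip\odot\partial_ju=\partial_jp\odot\partial_iu
$$
in the sense of distributions. We expand $\partial_ip$ in the smooth frame $\partial_1u,\dots,\partial_{d-1}u,u$ and compare coefficients for $i\neq j$. This shows that $\partial_ip=\lambda\,\partial_iu$, with the same distribution $\lambda$ for all $i$. Differentiating once more, we obtain $(\partial_j\lambda)\,\partial_iu=(\partial_i\lambda)\,\partial_ju$, so $\lambda$ is a constant $t$. Hence $p(u)=tu+a$ and $h(u)=p(u)\cdot u=t+a\cdot u$.
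\end{proof}

\section{Auxiliary statements, a wave equation outside the unit ball}

In this section $d\ge2$, and $K$, $\rho$, $r$, $R$ are as in Theorem \ref{est}. All constants depend only on $d$, $r$, $R$. We write the points outside the unit ball as $x=\omega/\cos\theta$, with $\omega\in\Sp$ and $0<\theta<\pi/2$. Then $\partial K$ is the graph of the function
$$
\Theta=\arccos(1/\rho):\ \Sp\to J=[\arccos(1/r),\arccos(1/R)].
$$

\begin{lemma}\label{space}
The function $\Theta$ is Lipschitz, and $|\nabla\Theta|\le1/r<1$ almost everywhere.
\end{lemma}

\begin{proof}
The function $\cos\Theta=1/\rho$ is the support function of the polar body of $K$, which lies in $B^d(1/r)$. So it is Lipschitz, and $|\nabla\cos\Theta|^2+\cos^2\Theta\le r^{-2}$ almost everywhere. Hence
$$
\sin^2\Theta\,|\nabla\Theta|^2\le r^{-2}-\cos^2\Theta\le r^{-2}\sin^2\Theta .\qedhere
$$
\end{proof}

\subsection{The equation and its modes}
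Fix $u\in\Sp$, and let $\Gamma=(\tau-t)_+$, where $\tau=\omega\cdot u$ and $t=\cos\theta$. In the sense of distributions we have $(1-\tau^2)\Gamma_{\tau\tau}=(1-t^2)\Gamma_{tt}$ and $\tau\Gamma_\tau=\Gamma-t\Gamma_t$. Therefore
$$
\Delta_\omega\Gamma=(1-\tau^2)\Gamma_{\tau\tau}-(d-1)\tau\Gamma_\tau
=(1-t^2)\Gamma_{tt}+(d-1)t\,\Gamma_t-(d-1)\Gamma .
$$
Since $t\Gamma_t=-\cot\theta\,\Gamma_\theta$ and $(1-t^2)\Gamma_{tt}=\Gamma_{\theta\theta}-\cot\theta\,\Gamma_\theta$, the function $\Gamma$ solves the wave equation
\begin{equation}\label{wave}
U_{\theta\theta}-d\cot\theta\,U_\theta=(\Delta+d-1)U .
\end{equation}
With $m(\theta)=\sin^{-d}\theta$, this is $(mU_\theta)_\theta=m(\Delta+d-1)U$.

By the Funk--Hecke formula \cite[Theorem 3.4.1]{Gr}, there are functions $y_k$ such that
\begin{equation}\label{FH}
\int_{\Sp}(\omega\cdot u-\cos\theta)_+\,Y(u)\,du=y_k(\theta)Y(\omega).
\end{equation}
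Differentiation in $\theta$ gives
\begin{equation}\label{FH1}
\int_{\{u:\,\omega\cdot u>\cos\theta\}}Y(u)\,du=\frac{y_k'(\theta)}{\sin\theta}\,Y(\omega).
\end{equation}
By (\ref{wave}), $y_k$ is a solution of
\begin{equation}\label{ode}
y''-d\cot\theta\,y'+(k-1)(k+d-1)\,y=0 .
\end{equation}
It is positive for small $\theta$ and tends to zero as $\theta\to0$, so it is not constant. Observe that for $k=1$ the solutions of (\ref{ode}) are the linear combinations of $y_1$ and $1$.

Let $\theta_0$ be the midpoint of $J$. On the two-dimensional space of solutions of (\ref{ode}) we use the Euclidean norm
$$
|y|_k^2=y'(\theta_0)^2+(1+k)^2y(\theta_0)^2,
$$
and we put $e_k=|y_k|_k>0$.

\begin{lemma}\label{size}
We have $e_k\asymp(1+k)^{-d/2}$.
\end{lemma}

\begin{proof}
It is enough to consider large $k$. By (\ref{ode}), the function $E=(y_k')^2+(1+k)^2y_k^2$ satisfies $|E'|\le CE$ on $J$, so $E\asymp e_k^2$ on $J$. By the Sturm comparison theorem $y_k$ has a zero in $J$. Hence $e_k\asymp\max_J|y_k'|$.

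The Funk--Hecke multiplier in (\ref{FH1}) is computed by the Rodrigues formula, and we get
$$
y_k'(\theta)=\frac{|S^{d-2}|}{d-1}\,\sin^d\theta\;\frac{C^{d/2}_{k-1}(\cos\theta)}{C^{d/2}_{k-1}(1)},
$$
where $C_n^\lambda$ are the Gegenbauer polynomials. By Darboux's formula \cite[Theorem 8.21.8]{Sz}, uniformly on $J$,
$$
\frac{C_n^\lambda(\cos\theta)}{C_n^\lambda(1)}
=\frac{c_\lambda}{(n\sin\theta)^{\lambda}}\Big(\cos\big((n+\lambda)\theta-\tfrac{\lambda\pi}2\big)+O(1/n)\Big),\qquad c_\lambda>0 .
$$
Thus $\max_J|y_k'|\asymp k^{-d/2}$.
\end{proof}

\subsection{The Cauchy problem on the boundary of $K$}
Let $\mathcal E$ be the Hilbert space of finite energy solutions of (\ref{wave}) on $J\times\Sp$. It consists of the sums $U=\sum_YU_Y(\theta)Y(\omega)$, where $U_Y$ solves (\ref{ode}) and
$$
\|U\|_{\mathcal E}^2=\sum_Y|U_Y|_k^2<\infty .
$$
For finite sums we define the Cauchy data on $\partial K$ by
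$$
U^0(\omega)=U(\Theta(\omega),\omega),\qquad U^1(\omega)=U_\theta(\Theta(\omega),\omega).
$$

We use the following theorem of H\"ormander \cite{Ho}. Consider a wave equation with smooth lower order terms on $\R\times X$, where $X$ is a closed Riemannian manifold. Let $\Theta$ be a Lipschitz function on $X$ with $|\nabla\Theta|\le1$. Then $U\mapsto(U^0,U^1)$ extends to an isomorphism of the space of finite energy solutions onto $H^1(X)\oplus L^2(X,(1-|\nabla\Theta|^2)\,d\omega)$.

The theorem applies to (\ref{wave}) once $\cot\theta$ is modified away from $J$. In view of Lemma \ref{space}, every pair in $H^1(\Sp)\oplus L^2(\Sp)$ is the Cauchy data of a unique $U\in\mathcal E$, and
\begin{equation}\label{iso}
\|U\|_{\mathcal E}\asymp\|U^0\|_{H^1}+\|U^1\| .
\end{equation}
The constants in (\ref{iso}) come from the usual energy estimate between the graph of $\Theta$ and a slice $\theta=\mathrm{const}$, so they depend only on $d$, $J$ and the bound $1/r$.

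For $\psi\in L^2(\Sp)$ we put
\begin{equation}\label{ab}
\alpha_Y=\int_{\Sp}\psi\,y_k(\Theta)\,Y\,d\omega,\qquad
\beta_Y=\int_{\Sp}\psi\cot\Theta\;y_k'(\Theta)\,Y\,d\omega .
\end{equation}
The next lemma is the central step of the proof. It shows in particular that $\psi=0$ if all $\beta_Y$ vanish and all $\alpha_Y$ with $k\ne1$ vanish.

\begin{lemma}\label{key}
For every $\psi\in L^2(\Sp)$ we have $\|\psi\|\asymp\mathcal A+\mathcal B$, where
$$
\mathcal A^2=\sum_{Y:\,k\ne1}\frac{(1+k)^2\alpha_Y^2}{e_k^2},\qquad
\mathcal B^2=\sum_Y\frac{\beta_Y^2}{e_k^2}.
$$
\end{lemma}

\begin{proof}
If $U$ and $W$ are smooth solutions of (\ref{wave}), then the vector field
$$
m\,\big(U_\theta W-UW_\theta,\ U\nabla W-W\nabla U\big)
$$
on $J\times\Sp$ is divergence free. Its fluxes through the slice $\theta=\theta_0$ and through the Lipschitz graph of $\Theta$ are equal, that is,
\begin{equation}\label{green}
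m(\theta_0)\int_{\Sp}(U_\theta W-UW_\theta)\Big|_{\theta=\theta_0}d\omega
=\int_{\Sp}m(\Theta)\,\big(U^\nu W^0-U^0W^\nu\big)\,d\omega .
\end{equation}
Here $U^\nu$ is the value of $U_\theta+\nabla\Theta\cdot\nabla U$ on the graph,
$$
U^\nu=(1-|\nabla\Theta|^2)\,U^1+\nabla\Theta\cdot\nabla U^0 .
$$
By (\ref{iso}), identity (\ref{green}) extends to all $U,W\in\mathcal E$.

Now let $U\in\mathcal E$ be the solution with the Cauchy data
\begin{equation}\label{data}
U^0=0,\qquad U^1=\frac{\psi}{m(\Theta)(1-|\nabla\Theta|^2)} .
\end{equation}
Then $\|U\|_{\mathcal E}\asymp\|\psi\|$. Taking $W=y_kY$ in (\ref{green}), we find
\begin{equation}\label{wr}
m(\theta_0)\,\big(U_Y'y_k-U_Yy_k'\big)(\theta_0)=\alpha_Y .
\end{equation}

We decompose $U_Y=a_Yy_k+z_Y$, where $z_Y$ is orthogonal to $y_k$ with respect to $|\cdot|_k$ if $k\ne1$, and $z_Y$ is a constant function if $k=1$. In both cases $|a_Y|e_k\le C|U_Y|_k$, so
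\begin{equation}\label{aY}
\sum_Ya_Y^2e_k^2\le C\|\psi\|^2 .
\end{equation}
For $k\ne1$ the Wronskian in (\ref{wr}) has absolute value $|z_Y|_k\,e_k/(1+k)$. Therefore the solution $Z=\sum_{Y:\,k\ne1}z_YY$ satisfies
\begin{equation}\label{Z}
m(\theta_0)\|Z\|_{\mathcal E}=\mathcal A .
\end{equation}

The terms $z_YY$ with $k=1$ do not depend on $\theta$ and make no contribution to $U^1$. Thus
$$
U^1=\sum_Ya_Y\,y_k'(\Theta)\,Y+Z^1,
$$
and by (\ref{iso}) and (\ref{aY}) the series converges in $L^2(\Sp)$. We multiply this equality by $\psi\cot\Theta$ and integrate. By (\ref{data}) and (\ref{ab}),
\begin{equation}\label{pos}
\int_{\Sp}\frac{\psi^2\cot\Theta}{m(\Theta)(1-|\nabla\Theta|^2)}\,d\omega
=\sum_Ya_Y\beta_Y+\int_{\Sp}\psi\cot\Theta\;Z^1\,d\omega .
\end{equation}
The left-hand side is at least $C^{-1}\|\psi\|^2$. By (\ref{aY}), (\ref{Z}) and (\ref{iso}), the right-hand side is at most $C\|\psi\|(\mathcal B+\mathcal A)$. Hence $\|\psi\|\le C(\mathcal A+\mathcal B)$.

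Conversely, $\|Z\|_{\mathcal E}\le\|U\|_{\mathcal E}$, so (\ref{Z}) gives $\mathcal A\le C\|\psi\|$. For any finite sum $W=\sum_Yw_Yy_kY$ with $w_Y\in\R$, we have by (\ref{iso})
$$
\sum_Yw_Y\beta_Y=\int_{\Sp}\psi\cot\Theta\;W^1d\omega\le C\|\psi\|\Big(\sum_Yw_Y^2e_k^2\Big)^{1/2},
$$
which gives $\mathcal B\le C\|\psi\|$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{est}}
Let $\Phi_t$ be the rotation by the angle $t$ in a coordinate $2$-plane, and let $Xf=\frac{d}{dt}f\circ\Phi_t\big|_{t=0}$. The functions $F\circ\Phi_t$ and $V\circ\Phi_t$ are the functions (\ref{VF}) of the body with radial function $\rho\circ\Phi_t$. Passing to polar coordinates and using (\ref{FH}), (\ref{FH1}) with $\cos\theta=1/s$, we obtain
\begin{align*}
\int_{\Sp}F(\Phi_tu)Y(u)\,du&=\int_{\Sp}Y(\omega)\int_1^{\rho(\Phi_t\omega)}y_k(\theta)\,s^d\,ds\,d\omega,\\
\int_{\Sp}V(\Phi_tu)Y(u)\,du&=\int_{\Sp}Y(\omega)\int_1^{\rho(\Phi_t\omega)}\cot\theta\;y_k'(\theta)\,s^{d}\,ds\,d\omega .
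\end{align*}
The functions $F$, $V$ are of class $C^1$ by Lemma \ref{var}, and $\rho$ is Lipschitz. So we may differentiate at $t=0$. For $\psi=\rho^dX\rho\in L^\infty(\Sp)$ this shows that the numbers (\ref{ab}) are
$$
\alpha_Y=\int_{\Sp}(XF)\,Y\,du,\qquad\beta_Y=\int_{\Sp}(XV)\,Y\,du .
$$
Since $X$ preserves the degrees of spherical harmonics, Lemmas \ref{size} and \ref{key} yield
$$
\|X\rho\|^2\asymp\sum_{k\ge0}(1+k)^d\|XV_k\|^2+\sum_{k\ne1}(1+k)^{d+2}\|XF_k\|^2 .
$$
We sum these relations over all coordinate $2$-planes. It remains to use that $\sum_X(Xf)^2=|\nabla f|^2$, and that $\|\nabla f\|^2=k(k+d-2)\|f\|^2$ for a spherical harmonic $f$ of degree $k$. \qed

\begin{corollary}\label{VIH}
Let $d\ge2$, let {\rm (V)} and {\rm (I)} hold, and let $h(u)=t+a\cdot u$ for some $t\in\R$, $a\in\R^d$. Then $K$ is a Euclidean ball centered at $a$.
\end{corollary}

\begin{proof}
We move the origin to $a$. Passing to the complementary caps if necessary, we may assume that $t\ge0$. By (\ref{dVdM}), $tu=p(u)=c(u)\in\inte K$ for all $u$. By (\ref{dN}), $N$ is a constant vector. Hence
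\begin{equation}\label{lin}
\int_K(x\cdot u-t)_+\,dx=M(u)\cdot u-tV=\iota-tV+N\cdot u .
\end{equation}

If $t>0$, we dilate so that $t=1$. Then Theorem \ref{est} applies with some $r$ and $R$. We have $V_k=0$ for $k\ge1$, and $F_k=0$ for $k\ge2$ by (\ref{lin}). So $\rho$ is constant.

If $t=0$, the argument is the classical one of \cite{Sch}, \cite{Fa}. By (V), the odd part of $\rho^d$ has zero integral over every hemisphere. The hemispherical transform is injective on odd functions \cite[Section 3.4]{Gr}, so $K=-K$. The left-hand side of (\ref{lin}) is then even, and $N=0$. Thus the cosine transform of the even function $\rho^{d+1}$ is constant. This transform is injective on even functions \cite[Section 3.4]{Gr}, so $\rho$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $h=t$. The constants $t$ and $-t$ define the same family of hyperplanes, so we may assume that $t\ge0$. Then $h$ is the support function of $B^d(t)$ or of the origin. By Lemma \ref{IV}, condition (V) holds, and by Corollary \ref{VIH}, $K$ is a ball centered at the origin. \qed

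\begin{remark}
{\rm For $t>0$, Theorem \ref{main} remains true if the moments in (I) are taken about the point of contact $tu$, as in the equichordal setting of \cite{R1}. Indeed, (\ref{dW}) then gives $dN=tu\,dV$. As in Step 1 of Lemma \ref{IV}, near a point where $\nabla V\ne0$ the map $u\mapsto tu$ would be a function of $V$, which is impossible for $d\ge3$. So $V$ is constant, $c(u)=tu$, and (I) holds.}
\end{remark}

\subsection{Proof of Theorem \ref{ulam}}
We place the origin at the centroid of $K$. In cases (a) and (c) let $h=h_\delta$ correspond to the given density. Then (V) holds by definition, and (I) holds by Lemma \ref{float}. In case (a), $|h(u)-a\cdot u|$ is constant for some $a$, so $h(u)=t+a\cdot u$ by continuity. In case (c), $h$ has the same form by Lemma \ref{third}. Corollary \ref{VIH} settles both cases.

To prove (b), we extend the definition of $h_\delta$ to the closed interval $0\le\delta\le\vol_d(K)$ by $h_0(u)=h_K(u)$ and $h_{\vol_d(K)}(u)=-h_K(-u)$, where $h_K$ is the support function of $K$. For fixed $u$ the function $\delta\mapsto h_\delta(u)$ is continuous, and slicing the cap gives
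\begin{equation}\label{slice}
b_\delta(u)=\int_0^\delta h_v(u)\,dv .
\end{equation}
By Lemma \ref{float}, $b_\delta$ is constant on the sphere for infinitely many $\delta$. Choose such values $\delta_n\to\delta_*$ with $\delta_n\ne\delta_*$. By (\ref{slice}), both functions
$$
b_{\delta_*}=\lim_{n\to\infty}b_{\delta_n},\qquad
h_{\delta_*}=\lim_{n\to\infty}\frac{b_{\delta_n}-b_{\delta_*}}{\delta_n-\delta_*}
$$
are constant on the sphere. If $\delta_*$ is an endpoint of the interval, then $h_K$ is constant and $K$ is a ball. Otherwise, for $h=h_{\delta_*}$ we have (V) and (H), and also (I) by Lemma \ref{float}. So $K$ is a ball by Corollary \ref{VIH}. \qed

\subsection{Proof of Theorem \ref{pair}}
The first assertion is Lemma \ref{IV}. If the moments of order three vanish, then $h(u)=t+a\cdot u$ by Lemma \ref{third}, so $L$ is a ball centered at $a$. By Corollary \ref{VIH}, so is $K$. \qed

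\end{document}
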